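\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
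\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Num}{Num}

\title{Constant Brauer twists of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Antieau's stabilizer conjecture fails over every field of characteristic zero with a Brauer class of order $2$, in particular over $\Q$ and $\R$. We also prove it, over all fields, in dimension at most $3$, and this bound is optimal.
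\end{abstract}

\section*{Introduction}
The Brauer group of a field $k$ acts on $k$-linear stable categories by tensor product. For a smooth projective variety $X$, a class $\alpha\in\Br(k)$ takes $\Perf(X)$ to the category $\Perf(X,\alpha)$ of $\alpha$-twisted perfect complexes. We write $\Stab(X)\subset\Br(k)$ for the stabilizer of $\Perf(X)$.

There is one evident reason for $\alpha$ to lie in the stabilizer, which is that it vanishes on $X$. Thus $\Stab(X)$ contains the relative Brauer group, or \emph{Amitsur subgroup},
$$\Am(X):=\ker(\Br(k)\to\Br(X)).$$
The first group is a derived invariant, and the second is a birational invariant which obstructs the existence of rational points. In his study of \'etale twists of derived categories \cite{Ant}, Antieau proposed that they agree:

\begin{conj*}[Stabilizer conjecture]
Let $X$ be a smooth, projective, geometrically connected variety over a field $k$. Then $\Stab(X)=\Am(X)$.
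\end{conj*}

Using the description of autoequivalences due to Bondal and Orlov, he obtained the following case, which as far as we know is the most general one in the literature:

\begin{thm*}[{\cite[Theorem 3.5]{Ant}}]
The conjecture holds if $\omega_X$ is ample or anti-ample.
\end{thm*}

Our main result is that the conjecture is false, and that in characteristic zero every class of order $2$ appears in a counterexample:

\begin{thm*}[Theorem \ref{thm:main}]
Let $k$ be a field of characteristic zero and let $\alpha\in\Br(k)$ have order $2$. There are smooth, projective, geometrically connected varieties $X$ and $Y$ of dimension $7$ over $k$ such that
$$\Perf(X)\simeq\Perf(Y),\qquad \Am(X)=0,\qquad \alpha\in\Am(Y).$$
In particular $\Perf(X)\simeq\Perf(X,\alpha)$, although $\alpha$ is nonzero in $\Br(X)$.
\end{thm*}

\begin{ex*}
For Hamilton's quaternions, we get derived equivalent real varieties $X,Y$ such that $-1$ is a sum of two squares in $\R(Y)$ but not in $\R(X)$.
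\end{ex*}

On the other hand, the conjecture does hold when the dimension is small compared to the primes involved, with no assumption on $k$ or on $\omega_X$:

\begin{thm*}[Theorem \ref{thm:positive}]
Let $X$ be a smooth, projective, geometrically connected variety of dimension $n$ over any field. The group $\Stab(X)/\Am(X)$ has no $p$-torsion for primes $p\geq n-1$. In particular, the conjecture holds for curves, surfaces and threefolds.
\end{thm*}

\begin{rmk*}
Over a suitable function field there are counterexamples in each dimension $n\geq 4$ (Corollary \ref{cor:four}). So the conjecture holds for all $n$-folds over all fields if and only if $n\leq 3$.
\end{rmk*}

The positive result is $K$-theoretic. Once $X$ has a rational point, the rank and determinant of a twisted bundle are those of an untwisted one. In small dimension, this forces the Euler form of $\Perf(X,\alpha)$ to have smaller rank modulo $p$ than that of $\Perf(X)$.

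The counterexamples come from abelian fourfolds with real multiplication by $\Q(\sqrt{33})$, a field in which $2$ splits. The theta group of twice the principal polarization then has two factors, one for each prime above $2$, and one of these factors defines a Brauer class $\beta$ on the moduli space. This class dies on a Fourier--Mukai partner of the universal family, but a monodromy computation shows that it is nonzero, even over $\CC$. We can therefore force $\beta$ to become equal to a given constant class $\alpha$, by passing to a Severi--Brauer scheme, without killing any class in $\Br(k)$.

\subsection*{Related work}
The derived equivalence we use, between an abelian variety and a component $\Pic^\mu$ of its Picard scheme, is the form of Mukai's equivalence given by Addington, Antieau, Frei and Honigs \cite[Theorem 4]{AAFH}. They use it to show that having a rational point is not a derived invariant. We need the finer fact that $\Pic^\mu$ can split a nonzero Brauer class. The torsors $\Pic^\mu$ were studied earlier by Poonen and Stoll \cite{PS}.

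The Brauer class of a finite Heisenberg group scheme, of which $\beta$ is an example, was studied by Polishchuk \cite{Pol}. He identified such classes as the obstructions to constructing autoequivalences of abelian schemes, showed that they vanish for symmetric Heisenberg groups of odd order, and gave examples of even order where they do not. The monodromy of $\beta$ is the projective Weil representation of $\Sp_4(\Z/4)$. Our comparison of it with the universal cover of a real symplectic group is in the tradition of Deligne's note \cite{Del}.

Finally, divisibility of Euler characteristics by the index is a familiar tool in the theory of noncommutative motives of Azumaya algebras, see \cite{TvdB}. The technique of detecting a Brauer class in $K$-theory through rank and determinant, together with their descent data, appears in work of Ramzi \cite{Ram}. Section \ref{sec:positive} uses an elementary form of it.

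\subsection*{Conventions}
Unless we say otherwise, a \emph{variety} is smooth, projective and geometrically connected. Equivalences are equivalences of $k$-linear stable $\infty$-categories (or dg categories), as in \cite{Ant}. We write $k^s\subset\bar k$ for a separable and an algebraic closure of $k$, $G_k$ for the absolute Galois group, and $X_s:=X_{k^s}$. Brauer groups are written additively.

\section{Preliminaries}
We recall here what we need about constant Brauer classes and about abelian schemes.

\subsection{Constant Brauer classes}
Let $X$ be a variety over $k$. We refer to \cite{CTS} for the following two facts. First, the Brauer group of a regular integral noetherian scheme injects into that of its function field, so that $\Am(X)=\ker(\Br(k)\to\Br(k(X)))$. Second, there is an exact sequence, natural in $X$,
\begin{equation}\label{eq:HS}
\Pic(X)\to\Pic(X_s)^{G_k}\to\Br(k)\to\Br(X).
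\end{equation}
If $X(k)\neq\emptyset$, then $\Am(X)=0$, and so the first map is surjective.

Since $\Perf(X,\alpha)\simeq\Perf(X)\otimes_k\Perf(k,\alpha)$, the next lemma is immediate.

\begin{lm}\label{lm:formal}
The subgroup $\Stab(X)\subset\Br(k)$ contains $\Am(X)$ and only depends on $\Perf(X)$. It maps to $\Stab(X_K)$ for every field extension $K/k$, and it is contained in $\Stab(X\times\PP^m)$ for every $m$.
\end{lm}

Represent $\alpha\in\Br(k)$ by a $2$-cocycle $a$ of $G_k$ with values in $(k^s)^\times$. An \emph{$\alpha$-twisted bundle} is a vector bundle on $X_s$ with a continuous family of semilinear operators $\varphi_\sigma$, $\sigma\in G_k$, such that $\varphi_\sigma\varphi_\tau=a(\sigma,\tau)\varphi_{\sigma\tau}$. The classes of these bundles generate $K_0(\Perf(X,\alpha))$, and their $\Ext$ groups in $\Perf(X,\alpha)$ are $k$-forms of their $\Ext$ groups on $X_s$.

Twists add up under tensor product, and $\Lambda^j$ multiplies the twist by $j$. Taking the top exterior power shows that the dimension of an $\alpha$-twisted vector space is divisible by the order of $\alpha$.

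\subsection{Components of the Picard scheme}
Let $\cA\to S$ be a projective abelian scheme in characteristic zero, with dual $\cA^\vee$ and Poincar\'e bundle $\cP$. A line bundle $L$ on $\cA$ defines a symmetric homomorphism $\phi_L:\cA\to\cA^\vee$, additive in $L$, and $\phi_{u^*L}=u^\vee\phi_Lu$ for a homomorphism $u$. Over a field, $\chi(L)^2=\deg\phi_L$ \cite[\S16]{Mum}.

For a symmetric homomorphism $\mu:\cA\to\cA^\vee$, we let $\Pic^\mu_{\cA/S}$ be the part of the Picard scheme where $\phi_L=\mu$. This is an $\cA^\vee$-torsor. The line bundle $(1,\mu)^*\cP$ is a section of $\Pic^{2\mu}_{\cA/S}$.

\begin{prop}[{cf. \cite[Theorem 4]{AAFH}}]\label{prop:FM}
If $S$ is a variety over $k$, then so is $Y:=\Pic^\mu_{\cA/S}$, and $\Perf(\cA)\simeq\Perf(Y)$.
\end{prop}
\begin{proof}
Squaring is a finite \'etale map $Y\to\Pic^{2\mu}_{\cA/S}\cong\cA^\vee$, and $Y\to S$ has geometrically connected fibers. So $Y$ is a variety.

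Since $\cA\to S$ has a section, there is a universal line bundle on $\cA\times_SY$. \'Etale locally on $S$, a section $L$ of $Y$ identifies $Y$ with $\cA^\vee$ and the universal bundle with $L\otimes\cP$. By \cite[Theorem 1.1]{Muk}, the associated $\Perf(S)$-linear functor is an equivalence \'etale locally on $S$, and hence an equivalence.
\end{proof}

\section{Determinants and Adams operations}\label{sec:positive}
In this section we prove the positive result. The invariant that separates $\Perf(X)$ from its twists is the following.

\begin{defn}
For a prime $p$ and $\alpha\in\Br(k)$, let $r_p(X,\alpha)$ be the rank of the Euler form $\chi(E,E')=\sum_j(-1)^j\dim_k\Ext^j(E,E')$ on the $\mathbb F_p$-vector space $K_0(\Perf(X,\alpha))/p$.
\end{defn}

\begin{prop}\label{prop:rank}
Let $X$ be a variety of dimension $n\geq3$ with a rational point, and let $\alpha\in\Br(k)$ have prime order $p\geq n-1$. Then $r_p(X,\alpha)<r_p(X,0)<\infty$.
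\end{prop}

We fix $X,\alpha$ and $p$ as in the statement, and begin by placing all the twisted $K$-groups in a single vector space.

\begin{nota}
Let $\Num=\bigoplus_{j=0}^n\Num^j$ be the finite dimensional $\Q$-vector space of cycles on $X_{\bar k}$ modulo numerical equivalence, graded by codimension. By Riemann--Roch, the Euler form of $X_{\bar k}$ comes, through the Chern character, from a bilinear form $\chi$ on $\Num$. It satisfies $\chi(\Num^i,\Num^j)=0$ for $i+j>n$.

For $i\in\Z/p$, let $N_i\subset\Num$ be the subgroup generated by the Chern characters of $i\alpha$-twisted bundles. Put
$$N:=\sum_iN_i,\qquad F^j:=N\cap\Num^{\geq j}.$$
For $m\geq1$, let $\Psi^m$ be the operator that multiplies $\Num^j$ by $m^j$.
\end{nota}

\begin{lm}\label{lm:three}
The form $\chi$ takes integer values on $N$, and:
\begin{enumerate}
\item $\chi(N_i,N_j)\subset p\Z$ for $i\neq j$;
\item $\Psi^m(N_i)\subset N_{mi}$;
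\item $N=N_0+F^2$.
\end{enumerate}
\end{lm}
\begin{proof}
If $E$ is $i\alpha$-twisted and $E'$ is $j\alpha$-twisted, each $\Ext^l_{X_s}(E,E')$ is a $(j-i)\alpha$-twisted vector space. This gives (1).

The $m$th Adams operation on $[E]$ is an integral combination of bundles $\Lambda^{j_1}E\otimes\dots\otimes\Lambda^{j_s}E$ with $j_1+\dots+j_s=m$, and its Chern character is $\Psi^m\ch(E)$. This gives (2).

Finally, let $E$ be a twisted bundle of rank $r$. The class of $\det E$ in $\Pic(X_s)$ is Galois invariant. As $X$ has a rational point, it comes from $\Pic(X)$ by \eqref{eq:HS}. Hence $(r-1)+\ch(\det E)$ lies in $N_0$, and it agrees with $\ch(E)$ in degrees $0$ and $1$. This gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Let $I:=\{x\in N\mid\chi(N,x)\subset p\Z\}$ and $R:=N/I$. This is a quotient of $N/p$, so it is finite dimensional over $\mathbb F_p$. Let $R_i$ be the image of $N_i$.

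By Lemma \ref{lm:three}(1), a sum $\sum_i x_i$ with $x_i\in N_i$ lies in $I$ if and only if $\chi(N_i,x_i)\subset p\Z$ for every $i$. Therefore
$$R=\bigoplus_{i\in\Z/p}R_i,\qquad\dim R_i=r_p(X,i\alpha).$$
Let $\bar F\subset R$ be the image of $F^{n-1}$. We compare it with $R_0$ and with $R_1$.

\emph{The projection $\bar F\to R_0$ is injective.} If $x\in F^{n-1}$ has trivial component in $R_0$, then $\chi(N_0,x)\subset p\Z$. Also $\chi(F^2,x)=0$ for degree reasons. By Lemma \ref{lm:three}(3), $x\in I$.

\emph{The projection $\bar F\to R_1$ is surjective.} Choose a positive integer $g$ generating $(\Z/p)^\times$, and put
$$\Pi:=\prod_{j=2}^{n-2}(\Psi^g-g^j)=c_0+\sum_{l=1}^{n-3}c_l\Psi^{g^l},$$
so that $\Pi=1$ if $n=3$. The $c_l$ are integers and $c_0$ is prime to $p$. By Lemma \ref{lm:three}(2), $\Pi$ preserves $N$ and $N_0$, and by construction it sends $F^2$ to $F^{n-1}$. Thus $\Pi(N)\subset N_0+F^{n-1}$.

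Now let $x\in N_1$. For $1\leq l\leq n-3$ we have $l\leq p-2$, so $g^l\not\equiv1\pmod p$, and $\Psi^{g^l}x$ has trivial component in $R_1$. The component of $\Pi x$ in $R_1$ is therefore the class of $c_0x$. Since $N_0$ projects to zero in $R_1$, this class comes from $\bar F$.

\emph{The projection $\bar F\to R_1$ is not injective.} The class of a rational point lies in $N_0\cap F^{n-1}$, and it is nonzero in $R$ because it pairs to $1$ with $\OO_X$.

Altogether, $\dim R_1<\dim\bar F\leq\dim R_0$.
\end{proof}

\begin{thm}\label{thm:positive}
Let $X$ be a variety of dimension $n$ over a field $k$, and let $p\geq n-1$ be a prime. Then $\Stab(X)/\Am(X)$ has no $p$-torsion. In particular, $\Stab(X)=\Am(X)$ if $n\leq3$.
\end{thm}
\begin{proof}
Let $K:=k(X)$. Restriction embeds $\Stab(X)/\Am(X)$ in $\Stab(X_K)$, and $X_K$ has a rational point. By Lemma \ref{lm:formal}, if $n<3$ we may further replace $X_K$ by $X_K\times\PP^{3-n}$. Since $r_p$ is preserved by equivalences, Proposition \ref{prop:rank} shows that the stabilizer has no element of order $p$. For $n\leq3$ this applies to all primes, and $\Br(k)$ is a torsion group.
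\end{proof}

\begin{cor}
Derived equivalent varieties of dimension at most $3$ have the same Amitsur subgroup.
\end{cor}

\section{A Brauer class from real multiplication}
From now on, all schemes are over $\Q$. In this section we define the class $\beta$, show that it dies on a component of the Picard scheme, and compute its monodromy.

\begin{nota}
Let $\oo$ be the ring of integers of $\Q(\sqrt{33})$. It has class number one and different $(\sqrt{33})$. Put
$$\varpi:=\frac{5+\sqrt{33}}2,\qquad\varpi':=\varpi-5,\qquad b:=1-3\varpi',\qquad\varepsilon:=23+4\sqrt{33}.$$
Then $\oo=\Z[\varpi]$, and
$$\varpi\varpi'=2,\qquad\Nm(\varpi)=-2,\qquad2-\varpi^2b=\varpi.$$
The prime $2$ splits in $\oo$, so for $\pp:=(\varpi)$ we have $\oo/\pp^2=\Z/4$. The element $\varepsilon$ is a totally positive unit, and $\varepsilon\equiv-1\pmod{4\oo}$.
\end{nota}

\begin{defn}
An \emph{RM fourfold} over a scheme $S$ is an abelian scheme $f:\cA\to S$ of relative dimension $4$, with an action of $\oo$ and a principal polarization $\lambda$, such that $\lambda t=t^\vee\lambda$ for all $t\in\oo$.
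\end{defn}

Each $\lambda t$ is then symmetric, and $t:\cA\to\cA$ has degree $\Nm(t)^4$.

Let us recall the description of RM fourfolds over $\CC$. Let $\Lambda:=\oo^4$, with symplectic form $\langle-,-\rangle$ and symplectic basis $e_1,e_2,f_1,f_2$, where $\langle e_i,f_i\rangle=1$. Put
$$\Gamma:=\Sp_4(\oo),\qquad G:=\Sp_4(\oo\otimes\R)\cong\Sp_4(\R)^2,\qquad V:=\Lambda\otimes\R,$$
and $E(x,y):=\Tr(\langle x,y\rangle/\sqrt{33})$. The first homology of a complex RM fourfold is a free $\oo$-module of rank $4$. Its Riemann form arises by this same formula from a unimodular alternating $\oo$-bilinear form, so the pair is isomorphic to $(\Lambda,E)$.

Let $\fD$ be the space of $\oo$-linear complex structures $J$ on $V$ for which
$$H(x,y):=E(Jx,y)+iE(x,y)$$
is a positive definite hermitian form. It is a product of two Siegel half-spaces of genus $2$, so it is contractible, of complex dimension $6$. Complex RM fourfolds are the tori $A_J:=(V,J)/\Lambda$, and the isomorphisms $A_J\to A_{J'}$ are the $g\in\Gamma$ with $gJg^{-1}=J'$.

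\subsection{The algebra}
\begin{cons}
For an RM fourfold $f:\cA\to S$, let $M:=(1,\lambda)^*\cP$, so that $\phi_M=2\lambda$. We define a sheaf of algebras on $S$ by
$$\fA:=f_*\mathcal End(\varpi_*M).$$
\'Etale locally on $S$, the kernel of $\varpi$ is constant of order $16$, and adjunction gives
\begin{equation}\label{eq:summands}
\fA=\bigoplus_{\kappa\in\ker\varpi}f_*\mathcal Hom(t_\kappa^*M,M),
\end{equation}
where $t_\kappa$ is translation by $\kappa$. As $\ker\varpi\subset\ker\phi_M$, each $\mathcal Hom(t_\kappa^*M,M)$ is pulled back from $S$. So $\fA$ is locally free of rank $16$, and its formation commutes with base change.
\end{cons}

To describe its fibers, consider the additive character
$$\psi(t):=\exp\Big(-2\pi i\Tr\frac{t}{\varpi^2\sqrt{33}}\Big),\qquad t\in\oo.$$
The largest ideal in its kernel is $\pp^2$, so it is a faithful character of $\oo/\pp^2=\Z/4$.

\begin{defn}
Let $\cW$ be the $\CC$-algebra with generators $w_x$, $x\in\Lambda$, and relations
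$$w_xw_y=\psi(\langle x,y\rangle)\,w_{x+y},\qquad w_x=1\ \text{ for }x\in\pp\Lambda.$$
Let $\rho:\Gamma\to\Aut(\cW)$ be given by $\rho(g)(w_x)=w_{gx}$.
\end{defn}

The $w_x$ are involutions. Two of them, $w_x$ and $w_y$, commute if $\langle x,y\rangle\in\pp$ and anticommute otherwise.

\begin{lm}\label{lm:fibers}
The algebra $\fA$ of $A_J$ is isomorphic to $\cW$, continuously in $J\in\fD$, in such a way that $g\in\Gamma$ acts by $\rho(g)$. Moreover $\cW\cong M_4(\CC)$.
\end{lm}
\begin{proof}
The bundle $M$ is the square of any symmetric line bundle representing $\lambda$. Its Appell--Humbert data are therefore $2H$ and the trivial semicharacter \cite[Chapter 2]{BL}. For $z\in V$, define an operator on functions by
$$(\tau_z\theta)(v):=\exp\big(-2\pi H(v,z)-\pi H(z,z)\big)\,\theta(v+z).$$
A direct computation gives $\tau_z\tau_{z'}=\exp(-2\pi iE(z,z'))\,\tau_{z+z'}$.

The local sections of $\varpi_*M$ are the holomorphic functions, on $\varpi^{-1}\Lambda$-stable open subsets of $V$, which are fixed by $\tau_\ell$ for all $\ell\in\Lambda$. For $x\in\Lambda$, the operator $\tau_{x/\varpi}$ commutes with each $\tau_\ell$, because $2E(\ell,x/\varpi)=E(\ell,\varpi'x)\in\Z$. It thus defines an automorphism of $\varpi_*M$, which spans the summand of \eqref{eq:summands} with $\kappa=x/\varpi$.

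These automorphisms satisfy the relations of $\cW$, so $w_x\mapsto\tau_{x/\varpi}$ is a surjection $\cW\to\fA$. It is bijective, as $\cW$ is spanned by $16$ elements. Continuity and equivariance are visible from the formula for $\tau_z$. Finally, the pairs $(w_{e_1},w_{f_1})$ and $(w_{e_2},w_{f_2})$ generate two commuting copies of $M_2(\CC)$.
\end{proof}

By the Lefschetz principle, it follows that $\fA$ is an Azumaya algebra of degree $4$ for every RM fourfold. We write $\beta\in\Br(S)$ for its class.

\begin{prop}\label{prop:split}
Let $A$ be an RM fourfold over a field $K$.
\begin{enumerate}
\item If $A$ has a line bundle $L$ with $\phi_L=\lambda b$, then $\beta=0$.
\item In any case, $2\beta=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Recall that a finite dimensional module over a central simple algebra of degree $d$ and index $m$ has dimension divisible by $dm$.

(1) The algebra $\fA$ acts on the groups
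$$H^j(A,\varpi_*M\otimes L^{-1})=H^j(A,M\otimes\varpi^*L^{-1}).$$
The homomorphism attached to $M\otimes\varpi^*L^{-1}$ is $\lambda(2-\varpi^2b)=\lambda\varpi$, which has degree $16$. So this line bundle has Euler characteristic $\pm4$, and $\fA$ has index $1$.

(2) Let $L':=(1\times\lambda)^*\cP$ on $A\times A$, so that $\phi_{L'}(x,y)=(\lambda y,\lambda x)$. In the same way, $\fA\otimes\fA$ acts on the cohomology of $(M\boxtimes M)\otimes(\varpi\times\varpi)^*L'^{-1}$. The homomorphism attached to this line bundle is $\lambda\times\lambda$ composed with
$$\begin{pmatrix}2&-\varpi^2\\-\varpi^2&2\end{pmatrix},$$
whose determinant is $\varpi^2(\varpi'^2-\varpi^2)=-5\sqrt{33}\,\varpi^2$. The Euler characteristic is thus $\pm\Nm(5\sqrt{33}\,\varpi^2)^2=\pm16\cdot825^2$. Since $\fA\otimes\fA$ has degree $16$, its index is odd and divides $16$, so it is $1$.
\end{proof}

\begin{cor}\label{cor:dies}
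Let $\cA$ be an RM fourfold over a variety $S$. Then $2\beta=0$, and the pullback of $\beta$ to $\Pic^{\lambda b}_{\cA/S}$ is zero.
\end{cor}
\begin{proof}
Both claims can be checked at generic points. At the generic point of $\Pic^{\lambda b}_{\cA/S}$, take for $L$ the universal line bundle.
\end{proof}

\subsection{Its monodromy}
Since $\Aut(\cW)=\cW^\times/\CC^\times$, we may view $\rho$ as a projective representation, with a class $[\rho]\in H^2(\Gamma,\CC^\times)$. Let $\delta\in H^3(\Gamma,\Z)$ be its image under the boundary map of the exponential sequence. Up to sign, $\delta$ is the topological Brauer (or Dixmier--Douady) class of the flat bundle of algebras on $B\Gamma$ defined by $\rho$. We want to show that $\delta\neq0$.

Let $\wt G$ be the universal cover of $G$, and let $\wt\Gamma\subset\wt G$ be the preimage of $\Gamma$. The following computation is where the unit $\varepsilon$ is used.

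\begin{lm}\label{lm:nolift}
There is no homomorphism $\wt\rho:\wt\Gamma\to\cW^\times$ lifting $\rho$.
\end{lm}
\begin{proof}
Suppose that $\wt\rho$ exists. We determine it up to sign on transvections, and then exhibit a relation that it violates.

\emph{Step 1: transvections.} For $v\in\Lambda$ and $t\in\oo\otimes\R$, let $\nu_v(t)\in\operatorname{Lie}(G)$ be the map $x\mapsto t\langle v,x\rangle v$, and let $T_v(t):=\exp\nu_v(t)\in\wt G$. This element lies over the transvection $x\mapsto x+t\langle v,x\rangle v$, so it belongs to $\wt\Gamma$ when $t\in\oo$. For $t\in\oo$, put
$$R_v(t):=P_++\psi(t)P_-\in\cW^\times,\qquad\text{where }P_\pm:=\tfrac12(1\pm w_v).$$
As $w_{tv}$ equals $1$ for $t\in\pp$ and $w_v$ otherwise, we have $R_v(t)^2=w_{tv}$.

We claim that $R_v(t)w_xR_v(t)^{-1}=w_{x+tsv}$, where $s:=\langle v,x\rangle$. The relations of $\cW$ give
$$w_{x+tsv}=\psi(-ts^2)\,w_{tsv}w_x.$$
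If $s\in\pp$, this equals $w_x$, which does commute with $R_v(t)$. If $s\notin\pp$, then $s^2\equiv1\pmod{\pp^2}$ and it equals $\psi(-t)w_{tv}w_x$. In that case $w_x$ exchanges $P_+$ and $P_-$, so that
$$R_v(t)w_xR_v(t)^{-1}=\big(\psi(-t)P_++\psi(t)P_-\big)w_x=\psi(-t)\,w_{tv}w_x.$$
This proves the claim. Hence $\wt\rho(T_v(t))=c_v(t)R_v(t)$ for some $c_v(t)\in\CC^\times$.

\emph{Step 2: the scalars are signs.} Conjugation by a lift $\wt g\in\wt\Gamma$ of $g\in\Gamma$ takes $T_v(t)$ to $T_{gv}(t)$, and conjugation by $\wt\rho(\wt g)$ takes $R_v(t)$ to $R_{gv}(t)$. So $c_v(t)$ only depends on the $\Gamma$-orbit of $v$. The vectors $e_1,e_2,f_1,e_1+e_2,e_1-e_2$ lie in a single orbit, and we write $c(t)$ for the common value.

The elements $\nu_v(t)$ with $v\in\oo e_1+\oo e_2$ commute with each other, and
$$\nu_{e_1+e_2}(t)+\nu_{e_1-e_2}(t)=2\nu_{e_1}(t)+2\nu_{e_2}(t).$$
It follows that $T_{e_1+e_2}(t)T_{e_1-e_2}(t)=T_{e_1}(t)^2T_{e_2}(t)^2$ in $\wt G$. On the other hand $w_{e_1\pm e_2}=w_{e_1}w_{e_2}$, so
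$$R_{e_1+e_2}(t)R_{e_1-e_2}(t)=R_{e_1+e_2}(t)^2=w_{te_1}w_{te_2}=R_{e_1}(t)^2R_{e_2}(t)^2.$$
Comparing the two identities gives $c(t)^2=c(t)^4$, that is, $c(t)=\pm1$.

\emph{Step 3: a relation in $\wt\Gamma$.} For $u\in(\oo\otimes\R)^\times$, put
$$z(u):=\big(T_{e_1}(u)\,T_{f_1}(u^{-1})\,T_{e_1}(u)\big)^2\in\wt G.$$
The product in parentheses acts by $e_1\mapsto-u^{-1}f_1$ and $f_1\mapsto ue_1$, and it fixes $e_2$ and $f_2$. The image of $z(u)$ in $G$ is therefore independent of $u$. Being continuous, $z$ is constant on the connected set of totally positive $u$. In particular,
$$z(\varepsilon)=z(1).$$

\emph{Step 4: the contradiction.} Let $u\in\{1,\varepsilon\}$ and $\zeta:=\psi(u)=\psi(u^{-1})$, a primitive fourth root of unity. The elements $\mathbf i:=-\zeta w_{e_1}$ and $\mathbf j:=-\zeta w_{f_1}$ anticommute and square to $-1$, and
$$R_{e_1}(u)=\tfrac{1+\zeta}2(1+\mathbf i),\qquad R_{f_1}(u^{-1})=\tfrac{1+\zeta}2(1+\mathbf j).$$
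Now $(1+\mathbf i)(1+\mathbf j)(1+\mathbf i)=2(\mathbf i+\mathbf j)$, whose square is $-8$. The signs from Step 2 disappear upon squaring, so
$$\wt\rho(z(u))=-8\Big(\frac{1+\zeta}2\Big)^6=\zeta=\psi(u).$$
But $\varepsilon\equiv-1\pmod{\pp^2}$, so $\psi(\varepsilon)=-\psi(1)$. This contradicts Step 3.
\end{proof}

To pass from this lemma to $\delta$, we use the following theorem of Bader and Sauer, stated in the introduction of \cite{BS}. See \cite[Theorem 1.8]{LS} for an earlier result of this kind for congruence groups.

\begin{thm}[\cite{BS}]\label{thm:BS}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group $G$ with finite center and no compact factors. The restriction map from continuous cohomology, $H^j_c(G,\CC)\to H^j(\Gamma,\CC)$, is an isomorphism for $j$ less than the real rank of $G$.
\end{thm}

\begin{prop}\label{prop:delta}
The class $\delta\in H^3(\Gamma,\Z)$ is nonzero.
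\end{prop}
\begin{proof}
If $\delta=0$, then $[\rho]$ is the exponential of a class in $H^2(\Gamma,\CC)$. Our $\Gamma$ is an irreducible lattice in $\Sp_4(\R)^2$, which has real rank $4$. By Theorem \ref{thm:BS}, this class comes from $H^2_c(G,\CC)$.

Now $H^2_c(\wt G,\CC)=0$, because a central extension of a simply connected semisimple Lie group by $\CC$ splits, by Whitehead's lemma. So $[\rho]$ vanishes on $\wt\Gamma$, which contradicts Lemma \ref{lm:nolift}.
\end{proof}

\section{Making the class constant}
We now construct the counterexamples. The first task is to replace the moduli stack of RM fourfolds by a projective variety on which $\delta$ survives. We do this with the usual approximation of classifying spaces, going back to Godeaux and Serre (see also \cite{Tot}), and a Lefschetz theorem.

\begin{prop}\label{prop:base}
There are a variety $S$ of dimension $3$ over $\Q$, with $S(\Q)\neq\emptyset$, and an RM fourfold $\cA\to S$, such that $\beta$ is nonzero in $\Br(S_K)$ for every field extension $K/\Q$.
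\end{prop}
\begin{proof}
\emph{Step 1: a quasi-projective base.} Let $\cM$ be the moduli space of RM fourfolds with an $\oo$-linear isomorphism $(\oo/3)^4\cong\cA[3]$. This is a fine moduli space, smooth and quasi-projective over $\Q$ \cite[\S5]{Kot}. It has an action of the finite group $\Delta:=\GL_4(\oo/3)$, and $\cM(\CC)=\Gamma\backslash(\fD\times\Delta)$.

Let $\cM^*$ be its Baily--Borel compactification \cite{BB}. This is the $\operatorname{Proj}$ of the ring of pluricanonical forms on $\cM$, so it is defined over $\Q$ and $\Delta$ acts on it. Its boundary strata are Hilbert modular surfaces and points, so the boundary has codimension $4$.

Let $\PP$ be the projective space of the sum of four copies of the regular representation of $\Delta$, and let $U\subset\PP$ be the open subset where $\Delta$ acts freely. Its complement has codimension at least $4$. Put
$$S^\circ:=(\cM\times U)/\Delta\ \subset\ S^*:=(\cM^*\times\PP)/\Delta.$$
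Then $S^*$ is projective, $S^\circ$ is smooth and open, and $Z:=S^*\setminus S^\circ$ has codimension at least $4$. The universal family, being polarized, descends to an RM fourfold over $S^\circ$. Moreover
$$S^\circ(\CC)=\Gamma\backslash(\fD\times U(\CC)),$$
with $\Gamma$ acting freely. In particular $S^\circ$ is geometrically connected.

Since $\fD$ is contractible, $H^3(S^\circ(\CC),\Z)$ is the equivariant cohomology group $H^3_\Gamma(U(\CC),\Z)$. By the codimension bound, this equals $H^3_\Gamma(\PP(\CC),\Z)$, into which $H^3(\Gamma,\Z)$ injects by the projective bundle formula. By Lemma \ref{lm:fibers}, the topological Brauer class of $\fA$ on $S^\circ(\CC)$ is the image of $\pm\delta$. It is therefore nonzero, by Proposition \ref{prop:delta}.

\emph{Step 2: a rational point.} Let $C$ be an elliptic curve over $\Q$. The symmetric matrix
$$\begin{pmatrix}5&0&1&1\\0&5&-1&1\\1&-1&0&0\\1&1&0&0\end{pmatrix}$$
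satisfies the equation $x^2=5x+2$ of $\varpi$. It thus makes $C^4$, with the product polarization, into an RM fourfold over $\Q$. Its level structures form a $\Delta$-torsor $T$ over $\Q$, with an equivariant map to $\cM$. Now $(T\times U)/\Delta$ is a nonempty open subset of the projective space of a $\Q$-vector space, so it has a rational point. This gives a point $s\in S^\circ(\Q)$.

\emph{Step 3: cutting down.} Let $d:=\dim S^*$, and embed $S^*$ in a projective space over $\Q$. Call a linear subspace of codimension $d-3$ \emph{good} if it avoids $Z$ and is transverse to $S^\circ$. Since $\dim Z\leq d-4$, Bertini's theorem shows that a general subspace through $s$ is good. Choose one defined over $\Q$, and let $S$ be its intersection with $S^*$. Then $S$ is smooth and projective of dimension $3$, and $s\in S\subset S^\circ$.

We use the Lefschetz theorem for smooth connected quasi-projective varieties \cite[Part II, \S1.2]{GM}: for a generic complex linear subspace $L$ of codimension $c$, the pair $(S^\circ(\CC),S^\circ(\CC)\cap L)$ is $(d-c)$-connected. The good subspaces form a connected open subset of the complex Grassmannian, over which the linear sections form a smooth proper family. By Ehresmann's theorem, the conclusion therefore holds for every good subspace, and $(S^\circ(\CC),S(\CC))$ is $3$-connected.

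Hence $S$ is geometrically connected, and $H^3(S^\circ(\CC),\Z)\to H^3(S(\CC),\Z)$ is injective. By Step 1, $\fA$ is not the endomorphism algebra of a vector bundle on $S_\CC$. Finally, a splitting of $\fA$ on some $S_K$ would spread out over a finitely generated $\Q$-algebra and specialize to a splitting on $S_{\bar\Q}$, hence on $S_\CC$.
\end{proof}

The generic fiber of this family already shows that the bound $n\leq3$ in Theorem \ref{thm:positive} cannot be improved:

\begin{cor}\label{cor:four}
Over $K=\Q(S)$, the stabilizer conjecture fails in every dimension $n\geq4$.
\end{cor}
\begin{proof}
Let $A:=\cA_K$. The class $\beta\in\Br(K)$ is nonzero. By Corollary \ref{cor:dies} and Proposition \ref{prop:FM},
$$\beta\in\Am(\Pic^{\lambda b}_{A/K})\subset\Stab(\Pic^{\lambda b}_{A/K})=\Stab(A)\subset\Stab(A\times\PP^{n-4}).$$
But $A\times\PP^{n-4}$ has a rational point, so its Amitsur subgroup is zero.
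\end{proof}

To obtain counterexamples over a prescribed field, we change the base so that $\beta$ becomes constant. Here it matters that $\beta$ is nonzero \emph{geometrically}.

\begin{lm}\label{lm:constant}
Let $k$ be a field of characteristic zero and let $\alpha\in\Br(k)$ satisfy $2\alpha=0$. There are a variety $B$ of dimension $3$ over $k$ and a morphism $B\to S_k$ such that $\Am(B)=0$ and $\beta=\alpha$ in $\Br(B)$.
\end{lm}
\begin{proof}
Let $D$ be a central simple algebra of class $\alpha$, and let $B'\to S_k$ be the Severi--Brauer scheme of $\fA\otimes D$. It is a variety over $k$, on which $\beta=-\alpha=\alpha$.

By Amitsur's theorem \cite{Ami}, applied at the generic point of $S_k$, the kernel of $\Br(S_k)\to\Br(B')$ is generated by $\beta+\alpha$. By Corollary \ref{cor:dies}, this kernel is $\{0,\beta+\alpha\}$. So a class $\gamma\in\Am(B')$ pulls back to $0$ or to $\beta+\alpha$ on $S_k$. The second case would give $\beta=0$ on $S_{\bar k}$, contrary to Proposition \ref{prop:base}. In the first case $\gamma=0$, because $S$ has a rational point. Thus $\Am(B')=0$.

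Let $B\subset B'$ be a threefold obtained by taking successive smooth hyperplane sections over $k$. By the Grothendieck--Lefschetz theorem \cite[Corollary IV.3.3]{Har}, over an algebraically closed field of characteristic zero, restriction from a variety of dimension at least $4$ to a smooth ample divisor is an isomorphism on Picard groups. So $\Pic(B'_s)\to\Pic(B_s)$ is an isomorphism, and \eqref{eq:HS} gives $\Am(B)=\Am(B')=0$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic zero and let $\alpha\in\Br(k)$ have order $2$. There are varieties $X,Y$ of dimension $7$ over $k$ with $\Perf(X)\simeq\Perf(Y)$, $\Am(X)=0$ and $\alpha\in\Am(Y)$. In particular, $\alpha\in\Stab(X)\setminus\Am(X)$.
\end{thm}
\begin{proof}
Take $B$ as in Lemma \ref{lm:constant}, and put
$$X:=\cA\times_SB,\qquad Y:=\Pic^{\lambda b}_{X/B}.$$
By Proposition \ref{prop:FM}, these are derived equivalent varieties of dimension $7$. The zero section $B\to X$ shows that $\Am(X)\subset\Am(B)=0$. On $Y$ we have $\alpha=\beta=0$, by Corollary \ref{cor:dies}. By Lemma \ref{lm:formal}, it follows that $\alpha\in\Am(Y)\subset\Stab(Y)=\Stab(X)$.
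\end{proof}

\begin{rmk}\label{rmk:local}
Over a local field, the torsors $\Pic^\mu$ are trivial \cite[Lemma 1]{PS}. By Proposition \ref{prop:split}, $\beta$ then vanishes at every point of $S$ with values in a local field, so it could not have been detected by evaluating at such points. It also follows that $X$ has no point over any local field containing $k$ that does not split $\alpha$.
\end{rmk}

We end with three questions that our methods leave open.

\begin{ques}
Is $\Stab(X)/\Am(X)$ always killed by $2$? By Theorem \ref{thm:positive}, it is a $2$-primary group for fourfolds.
\end{ques}

\begin{ques}
Does the conjecture hold for varieties with a rational point over a local field or a number field? By Remark \ref{rmk:local}, the examples of Theorem \ref{thm:main} do not rule this out.
\end{ques}

\begin{ques}
What is the smallest dimension of a counterexample over $\Q$, or over $\R$? We have shown that it lies between $4$ and $7$.
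\end{ques}

\begin{thebibliography}{AAFH21}

\bibitem[AAFH21]{AAFH}
N.~Addington, B.~Antieau, S.~Frei and K.~Honigs.
Rational points and derived equivalence.
\emph{Compos. Math.} 157 (2021). arXiv:1906.02261.

\bibitem[Ami55]{Ami}
S.~A.~Amitsur.
Generic splitting fields of central simple algebras.
\emph{Ann. of Math.} 62 (1955).

\bibitem[Ant17]{Ant}
B.~Antieau.
\'Etale twists in noncommutative algebraic geometry and the twisted Brauer space.
\emph{J. Noncommut. Geom.} 11 (2017). arXiv:1211.6161.

\bibitem[BS23]{BS}
U.~Bader and R.~Sauer.
Higher Kazhdan property and unitary cohomology of arithmetic groups.
arXiv:2308.06517.

\bibitem[BB66]{BB}
W.~L.~Baily and A.~Borel.
Compactification of arithmetic quotients of bounded symmetric domains.
\emph{Ann. of Math.} 84 (1966).

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange.
\emph{Complex abelian varieties}. Second edition, Springer, 2004.

\bibitem[CTS21]{CTS}
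J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov.
\emph{The Brauer--Grothendieck group}. Springer, 2021.

\bibitem[Del78]{Del}
P.~Deligne.
Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques.
\emph{C. R. Acad. Sci. Paris} 287 (1978).

\bibitem[GM88]{GM}
M.~Goresky and R.~MacPherson.
\emph{Stratified Morse theory}. Springer, 1988.

\bibitem[Har70]{Har}
R.~Hartshorne.
\emph{Ample subvarieties of algebraic varieties}. Lecture Notes in Math. 156, Springer, 1970.

\bibitem[Kot92]{Kot}
R.~Kottwitz.
Points on some Shimura varieties over finite fields.
\emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem[LS19]{LS}
J.-S.~Li and B.~Sun.
Low degree cohomologies of congruence groups.
\emph{Sci. China Math.} 62 (2019). arXiv:1901.00719.

\bibitem[Muk87]{Muk}
S.~Mukai.
Fourier functor and its application to the moduli of bundles on an abelian variety.
In \emph{Algebraic geometry, Sendai 1985}, Adv. Stud. Pure Math. 10, 1987.

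\bibitem[Mum70]{Mum}
D.~Mumford.
\emph{Abelian varieties}. Oxford University Press, 1970.

\bibitem[Pol02]{Pol}
A.~Polishchuk.
Analogue of Weil representation for abelian schemes.
\emph{J. Reine Angew. Math.} 543 (2002). arXiv:alg-geom/9712021.

\bibitem[PS99]{PS}
B.~Poonen and M.~Stoll.
The Cassels--Tate pairing on polarized abelian varieties.
\emph{Ann. of Math.} 150 (1999).

\bibitem[Ram25]{Ram}
M.~Ramzi.
Localizing motives of Azumaya algebras.
arXiv preprint, 2025.

\bibitem[TVdB15]{TvdB}
G.~Tabuada and M.~Van den Bergh.
Noncommutative motives of Azumaya algebras.
\emph{J. Inst. Math. Jussieu} 14 (2015).

\bibitem[Tot99]{Tot}
B.~Totaro.
The Chow ring of a classifying space.
In \emph{Algebraic $K$-theory}, Proc. Sympos. Pure Math. 67, 1999.

\end{thebibliography}

\end{document}
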